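\documentclass[pra,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\mathrm{on}}

\begin{document}

\title{Size-independent control of excitation transport through ring-shaped networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of atoms with power-law exchange, placed between a source and a drain, is a basic circuit for excitations in Rydberg arrays and ion traps. Simulations of small rings show that local detunings control the transport when the leads are weakly coupled. Here we prove that two bounded detunings control it on arbitrarily large rings, for every hopping exponent $\alpha>1/2$ and every fixed lead coupling up to the intra-ring hopping. The mechanism relies on the long range of the hopping: a unique finite detuning of the site facing a lead turns the lead state into a bound state in the continuum. Close to this value, the excitation reaches the drain in a time linear in the ring size, with a probability that does not degrade with size. Changing one of the two detunings blocks the transport at all times. Detunings placed in the arms, by contrast, leave only a small mean drain population on large rings. For dipolar hopping and a lead coupling of one tenth of the ring hopping, the large-ring drain population can exceed $0.93$ in the on state and stay below $10^{-3}$ in the off state.
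\end{abstract}

\maketitle

\section{Introduction}

A coherent ring between two leads is one of the simplest circuits in which interference decides how much current flows~\cite{gefen}. First studied for electrons, it has since been carried over to guided cold atoms, where local barriers act as control elements~\cite{haug,amico}. Rydberg arrays and trapped ions offer a further version~\cite{browaeys,monroe}. The atoms stay in place, and an internal excitation hops between them with an amplitude that decays as a power $\alpha$ of the distance.

Perciavalle, Morsch, Rossini and Amico~\cite{source} studied this circuit with one or two detuned sites in the arms of the ring. Their simulations, mostly with $14$ ring sites and $\alpha=1,2,3$, show that the detunings control the source-to-drain transport at weak lead coupling. They also find an irregular dependence on size, and a loss of control when the lead coupling approaches the ring hopping. Both limitations have a common origin. The lead state must be narrow compared with the level spacing of the ring, and at fixed coupling this fails once the ring is large enough.

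Work on state transfer in spin chains meets the same obstacle. One remedy is to weaken the end couplings as the chain grows~\cite{wojcik,yao}, and the dispersive Rydberg bus of Ref.~\cite{jin} likewise needs couplings below the gap to the nearest chain level. Another is to shield the ends with strong local fields or impurities~\cite{lorenzo,chen}. For nearest-neighbor chains, Lippner and Shi~\cite{lippner} proved that two fields of size $O(\sqrt N/\delta)$ give error $\delta$ in time $O(N/\delta)$. For power-law chains, Marshall \emph{et al.}~\cite{marshall} obtained high fidelities on up to $100$ sites by numerically optimizing the positions and fields of the end atoms.

Here we show that the ring of Ref.~\cite{source} needs neither a vanishing coupling nor a diverging field. We keep its Hamiltonian and its quench protocol, and move the two detunings to the sites that face the leads. A finite detuning of such a site cancels the emission of the lead into the ring exactly. Near this value, the detuning sets both the effective coupling and the resonance condition. We prove that the resulting circuit is a switch whose contrast does not deteriorate with size, also when leads and ring are strongly coupled.

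The cancellation is an interference of the Friedrich--Wintgen type~\cite{fw,longhi}. Detuning such a bound state to release or capture an excitation was proposed for a waveguide in Ref.~\cite{chang}, and a symmetry-protected bound state in a driven dipolar array appears in Ref.~\cite{zhang}. The limiting dynamics that we obtain is the known one of two emitters on a retarded link~\cite{milonni,dung,jiang}. Our contribution is to prove that the static power-law ring has such a bound state throughout the above range of parameters, and to derive the on and off states from it with all long-range couplings retained.

Section~\ref{sec:model} defines the model. Section~\ref{sec:single} treats one detuning, and Sec.~\ref{sec:double} treats two equal and then two different detunings. Section~\ref{sec:disc} discusses the results and their limits. The Appendices contain the proofs.

\section{Model and Methods}
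\label{sec:model}

The ring has an even number $N=2L$ of sites $j\in\mathbb Z_N$ on a circle of radius $R$. The source $S$ and the drain $D$ lie outside the circle, on the line through sites $0$ and $L$, at distance $h$ from these two sites. We set $\hbar$, the nearest-neighbor distance and the nearest-neighbor hopping to one. Then $R=1/[2\sin(\pi/N)]$ and the lead coupling is $K=h^{-\alpha}$. With one excitation, the Hamiltonian of Ref.~\cite{source} is
\begin{equation}
H=\sum_{i,j}J_{i-j}\ket i\bra j+\sum_j\Delta_j\ket j\bra j
+\Big[\sum_jK_j\big(\ket S\bra j+\ket D\bra{j+L}\big)+w\ket S\bra D+{\rm H.c.}\Big].
\end{equation}
With $\rho=R+h$ and the chord length $d_j=2R|\sin(\pi j/N)|$, the amplitudes are
\begin{equation}
J_0=0,\qquad J_j=d_j^{-\alpha},\qquad K_j=(h^2+\rho\, d_j^2/R)^{-\alpha/2},\qquad w=(2\rho)^{-\alpha}.
\end{equation}
We write $\Delta_A=\Delta_0$ and $\Delta_B=\Delta_L$. The excitation starts in the source, and the drain population is $P_D(t)=|\bra De^{-iHt}\ket S|^2$.

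We keep $\alpha$ and $K$ fixed and let $N$ grow. Seen from the source, the ring then becomes an infinite line, with dispersion and lead form factor
\begin{equation}
\eps(k)=2\sum_{j\ge1}\frac{\cos jk}{j^\alpha},\qquad
u(k)=\sum_{j\in\mathbb Z}\frac{e^{ijk}}{(h^2+j^2)^{\alpha/2}}.
\end{equation}
We call $H_\infty(\Delta)$ the Hamiltonian of the source and this line, with a detuning $\Delta$ on site $0$. Averages over momentum are written $\av x=\pi^{-1}\int_0^\pi x(k)\,dk$. In particular $\av\eps=0$, $\av u=K$, and
\begin{equation}
\av{u^2}=\sum_{j}(h^2+j^2)^{-\alpha}=O(K^{2-1/\alpha})\qquad(K\to0).
\end{equation}

Our analysis rests on the following property, proved in Appendix~\ref{app:line}.

\begin{lemma}\label{lem:convex}
On $(0,\pi)$ one has $u>0$ and $\eps'<u'<0$, and $u'/\eps'$ is nonincreasing. Thus $u$ is an increasing convex function of $\eps$, with slope less than one.
\end{lemma}

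By the \emph{band} we mean the open interval of values of $\eps$ on $(0,\pi)$. Its upper edge is $2\sum_{j\ge1} j^{-\alpha}$, which is infinite for $\alpha\le1$. Its lower edge is
\begin{equation}
\eps_{\min}=\eps(\pi)=-\frac{2}{\Gamma(\alpha)}\int_0^\infty\frac{x^{\alpha-1}dx}{e^x+1}<-1 .
\end{equation}
Throughout we assume only
\begin{equation}
\alpha>\tfrac12,\qquad 0<K<|\eps_{\min}|.
\end{equation}
This includes $1\le\alpha\le3$ and $K\le1$, the ranges of exponent and coupling of main interest in Ref.~\cite{source}.

\section{Dynamics with a single detuning}
\label{sec:single}

\subsection{Bound state in the continuum}

The source energy lies inside the band, so the source normally decays into the line. A detuned site $0$ radiates as well, and the two waves can cancel. For $E$ in the band, let $q\in(0,\pi)$ solve $\eps(q)=E$, and define
\begin{equation}
c=u(q),\qquad f(k)=\frac{u(k)-c}{\eps(k)-E},\qquad a=\av f,\qquad F(E)=E+\av{uf}.
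\label{eq:f}
\end{equation}
By Lemma~\ref{lem:convex}, $0<f<1$, and $f$ is nonincreasing in $k\in(0,\pi)$ and nondecreasing in $E$.

\begin{theorem}\label{thm:bic}
The function $F$ is strictly increasing and has a unique zero $E_*$, with $-K<E_*<0$. Evaluate Eq.~\eqref{eq:f} at $E_*$ and set
\begin{equation}
\Delta_*=\frac ca\in(0,\infty),\qquad Z=\frac1{1+\av{f^2}}.
\end{equation}
Then $H_\infty(\Delta)$ has an eigenvalue in the band if and only if $\Delta=\Delta_*$. This eigenvalue is $E_*$ and is simple. Its eigenvector has amplitude $1$ on the source and momentum amplitude $-f(k)$ on the line, so its weight on the source is $Z$. One has $Z>1/2$, and $1-Z=O(K^{2-1/\alpha})$ as $K\to0$.
\end{theorem}

The proof is in Appendix~\ref{app:line}. The long range of the hopping is essential. With nearest-neighbor hopping, $u$ is constant, $f$ vanishes, and no finite detuning cancels the emission. This is consistent with the diverging fields of Ref.~\cite{lippner}.

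The weight $Z$ will set the quality of the switch. Appendix~\ref{app:line} gives two explicit bounds, one for Rydberg atoms at the weak coupling of Ref.~\cite{source} and one at strong coupling:
\begin{equation}
Z>0.9688\quad(\alpha=3,\ K=0.1),\qquad Z>0.81\quad(\alpha=2,\ K=1).
\label{eq:Znum}
\end{equation}

\subsection{Excitation dynamics without the bound state}

Away from $\Delta_*$, the excitation spreads over a large ring. To quantify this, consider the mean drain population $P_D^T=T^{-1}\int_0^\infty e^{-t/T}P_D(t)\,dt$.

\begin{theorem}\label{thm:arms}
Let $\Delta_A$ converge to a finite value different from $\Delta_*$, for example zero. Let all other detunings, of any number and size, lie at a distance from site $0$ that diverges with $N$. If the averaging time $T$ diverges with $N$, or is infinite, then
\begin{equation}
\limsup_{N\to\infty}P_D^T\le\frac{\av{u^2}}{\eps_{\min}^2}.
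\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:measures}. The theorem covers the three configurations in the main text of Ref.~\cite{source}, however their detunings are adjusted with $N$. For $\alpha=3$ and $K=0.1$ the bound is below $0.014$. The source-drain oscillations of small rings therefore cannot be sustained at large $N$ by detunings in the middle of the arms.

\section{Dynamics with two detunings}
\label{sec:double}

We now detune only the two sites that face the leads.

\subsection{Excitation dynamics with equal detunings}

Let $\nu=|\eps'(q)|$ be the group velocity at $E_*$, and let $\tau=L/\nu$ be the time of flight from source to drain. For $\gamma>0$ and real $\theta$, define
\begin{equation}
A(s)=\sum_{\substack{n\ {\rm odd}\\ 1\le n\le s}}e^{-in\theta}\,e^{-\gamma(s-n)/2}
\Big[\mathcal L_n\big(\gamma(s-n)\big)-\mathcal L_{n-1}\big(\gamma(s-n)\big)\Big],
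\label{eq:A}
\end{equation}
where $\mathcal L_n$ are the Laguerre polynomials. This is the transfer amplitude at time $s\tau$ between two emitters of decay rate $\gamma/\tau$ on a dispersionless link with propagation phase $-\theta$. The $n$th term describes $n$ crossings of the link.

\begin{theorem}\label{thm:on}
Fix any $\gamma>0$ and $\theta$. There are $N$-dependent values $\Delta_\on\to\Delta_*$ and $E_\on\to E_*$, and unit vectors $\phi_S$, $\phi_D$ that converge to the bound states of the two leads, with the following property. For $\Delta_A=\Delta_B=\Delta_\on$, uniformly for $s\ge0$ in bounded intervals,
\begin{align}
\bra{\phi_D}e^{-i(H-E_\on)s\tau}\ket{\phi_S}&=A(s)+o(1),\label{eq:dressed}\\
\big|\bra De^{-i(H-E_\on)s\tau}\ket S-ZA(s)\big|&\le1-Z+o(1).\label{eq:bare}
\end{align}
Moreover, for each $s$ there are times $t=[s+o(1)]\tau$ at which
\begin{equation}
P_D(t)\ge Z^2|A(s)|^2-o(1).
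\label{eq:peak}
\end{equation}
\end{theorem}

Appendix~\ref{app:dyn} gives the proof and a prescription for $\Delta_\on$. One detuning can fix two parameters because it acts on two scales. A displacement of order $N^{-1/2}$ from the point of cancellation gives the lead a width of order $1/N$, which fixes $\gamma$. A further displacement of order $1/N$ leaves this width unchanged to leading order, but moves the lead level across the ring levels, which fixes $\theta$. The value $\theta=0$ gives resonant transport, and $\theta=\pi/2$ with small $\gamma$ gives cotunneling. The hopping range enters only through $E_*$, $\Delta_*$, $\nu$ and $Z$.

\begin{corollary}\label{cor:on}
Let $0<\delta<1$, and choose $\theta=0$ and $\gamma=4\delta/3$. Then, at a time
\begin{equation}
t\le[1+o(1)]\,\frac{N}{2\nu}\sqrt{1+\frac{3\pi^2}{4\delta}},
\end{equation}
the drain population is at least $Z^2(1-\delta)-o(1)$, and the transfer probability from $\phi_S$ to $\phi_D$ is at least $1-\delta-o(1)$.
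\end{corollary}

The factor $Z^2$ comes from starting and measuring in the bare leads. Since $Z\to1$ as $K\to0$, any drain population below one can be reached with a coupling chosen independently of $N$. For $\alpha\ge2$ the linear dependence on $N$ is optimal: no choice of detunings gives a drain population of order one in a time $o(N)$ (Appendix~\ref{app:speed}).

\subsection{Excitation dynamics with different detunings}

To close the circuit we leave $\Delta_A$ untouched and change $\Delta_B$. The source keeps its bound state, while the drain no longer has one at that energy.

\begin{theorem}\label{thm:off}
Let $\Delta_A=\Delta_\on$ and fix any $\Delta_B\ne\Delta_*$, for example $\Delta_B=0$. Then
\begin{equation}
\sup_t|\bra De^{-iHt}\ket{\phi_S}|\to0,\qquad \limsup_{N\to\infty}\,\sup_tP_D(t)\le1-Z .
\end{equation}
Furthermore, for every $\delta>0$ and every fixed $\Delta_B\neq\Delta_*$ close enough to $\Delta_*$,
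\begin{equation}
\limsup_{N\to\infty}\,\sup_tP_D(t)\le(1-Z)^2+\delta .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:measures}. These bounds hold at all times, so the blockade is more than a slowing down of the oscillations.

Together with Corollary~\ref{cor:on}, they give a switch with gate $\Delta_B$. Its on and off populations on large rings can be brought arbitrarily close to the bounds $Z^2$ and $(1-Z)^2$. By Eq.~\eqref{eq:Znum}, for $\alpha=3$ and $K=0.1$ the on population can exceed $0.93$ while the off population stays below $10^{-3}$. For $\alpha=2$ and $K=1$ the corresponding values are $0.65$ and $0.04$.

\section{Discussion}
\label{sec:disc}

We have shown that two static, bounded detunings switch the excitation transport through a power-law ring of arbitrarily large size. The control found numerically in Ref.~\cite{source} thus becomes a theorem for all $\alpha>1/2$, and it extends to strong lead coupling. The position of the detunings is decisive. In the arms, they shift the ring levels but cannot stop the source from decaying into many of them. In front of the leads, they tune the decay rate itself through zero.

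The theorems are asymptotic. We have not estimated the size at which they become accurate, and they make no numerical prediction for $14$ sites. An error in the detunings changes an amplitude by at most that error times $t$, so a precision $o(1/N)$ is sufficient for the on state. We do not claim that the linear time is optimal for $\alpha<2$; shorter times are found numerically for $\alpha\le1.5$ when the end atoms are also displaced and detuned~\cite{marshall}. Decoherence and states with several excitations are outside our analysis.

The scheme uses only the local light shifts already considered in Ref.~\cite{source}. A natural next step is to load $\phi_S$ by a smooth ramp instead of a quench. In view of Eq.~\eqref{eq:dressed}, this could remove the factor $Z^2$ at strong coupling.

\appendix

\section{Spectral analysis of the infinite line}
\label{app:line}

\subsection{Proof of Lemma~\ref{lem:convex}}

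We use $x^{-\alpha/2}=\int_0^\infty e^{-\lambda x}d\Omega(\lambda)$, with $d\Omega=\lambda^{\alpha/2-1}d\lambda/\Gamma(\alpha/2)$. Comparing Fourier coefficients gives
\begin{equation}
\eps=\int(\Theta_\lambda-1)\,d\Omega,\qquad u=\int e^{-\lambda h^2}\Theta_\lambda\,d\Omega,\qquad
\Theta_\lambda(k)=\sum_{j\in\mathbb Z}e^{-\lambda j^2+ijk}.
\label{eq:sub}
\end{equation}
On compact subsets of $(0,2\pi)$, the function $\Theta_\lambda$ is exponentially small as $\lambda\to0$ by Poisson summation, and $\Theta_\lambda-1$ is exponentially small as $\lambda\to\infty$. The same holds for their $k$ derivatives, so we may differentiate under the integrals.

By the Jacobi triple product, $\Theta_\lambda$ is a positive multiple of $\prod_{n\ge1}(1+x/x_n)$, where $x=\cos k$ and $x_n=\cosh[(2n-1)\lambda]$. Hence $u>0$. The product is an entire function of $x$ of order zero. Its logarithmic derivative $\sum_n(x+x_n)^{-1}$ has no nonreal zeros, is positive for $x>-x_1$, and decreases between its poles. The derivative of the product therefore has exactly one zero $-\xi_m$ in each gap, $x_m<\xi_m<x_{m+1}$, and no others. Hadamard factorization gives
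\begin{equation}
W_\lambda(k):=-\Theta_\lambda'(k)=C_\lambda\sin k\prod_{m\ge1}\Big(1+\frac{\cos k}{\xi_m}\Big),\qquad C_\lambda>0.
\end{equation}
This is positive on $(0,\pi)$, so Eq.~\eqref{eq:sub} yields $\eps'<u'<0$.

Differentiating $\sum_n(x_n-\xi_m)^{-1}=0$ shows that $d\xi_m/d\lambda$ is a weighted mean of the positive numbers $dx_n/d\lambda$. For $k<k'$, each ratio $(\xi_m+\cos k')/(\xi_m+\cos k)$ increases with $\xi_m$. Therefore $W_\lambda(k')/W_\lambda(k)$ increases with $\lambda$. Now $u'/\eps'$ is the mean of the decreasing function $e^{-\lambda h^2}$ with weight $W_\lambda(k)\,d\Omega$. Multiplying the weight by an increasing function cannot raise this mean, by Chebyshev's integral inequality. Hence $u'/\eps'$ is nonincreasing. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bic}}

Since $f$ is nondecreasing in $E$, the continuous function $F$ is strictly increasing. From $0<\av{uf}<K$ we get $F(-K)<0<F(0)$, and both $-K$ and $0$ lie in the band. This gives $E_*$.

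Consider an eigenvector with energy $E$ in the band, source amplitude $\psi_S$, momentum amplitude $\hat\psi(k)$, and amplitude $\psi_0$ on site $0$. On the line it satisfies
\begin{equation}
(E-\eps)\hat\psi=\psi_Su+\Delta\psi_0 .
\end{equation}
Square integrability near $k=\pm q$ forces $\psi_Sc+\Delta\psi_0=0$, so $\hat\psi=-\psi_Sf$. Thus $\psi_S\neq0$, and we set $\psi_S=1$. Then $\psi_0=-a$, which gives $\Delta=c/a$. The equation on the source reads $E=-\av{uf}$, which gives $E=E_*$. Conversely, these values solve the eigenvalue equation.

The bound $Z>1/2$ follows from $f<1$. For the rate, fix $k_1$ with $\eps(k_1)>0$, and recall that $E_*<0$. For $k\le k_1$ we have $f(k)\le u(k)/\eps(k_1)$. For $k\ge k_1$ we have $f(k)\le f(k_1)\le u(k_1)/\eps(k_1)$. Since $u$ decreases, $u(k_1)^2\le\pi\av{u^2}/k_1$. Hence
\begin{equation}
1-Z\le\av{f^2}\le\frac{1+\pi/k_1}{\eps(k_1)^2}\,\av{u^2}=O(K^{2-1/\alpha}).
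\end{equation}
\hfill$\square$

\subsection{Explicit bounds}

For $\alpha>1$ we have $f\le f(0)\le u(0)/\eps(0)$. For $\alpha=3$ and $K=0.1$, that is $h=10^{1/3}$, Poisson summation gives
\begin{equation}
u(0)=\frac2{h^2}+\frac{8\pi}h\sum_{m\ge1}m\,\mathsf K_1(2\pi mh)<0.431,
\end{equation}
where $\mathsf K_1$ is the modified Bessel function. The first term is $0.43089$ to five digits and the second is below $10^{-5}$. With $\eps(0)>2.404$ we find $\av{f^2}<0.03215$ and $Z>0.9688$. Also $\av{u^2}\le Ku(0)<0.0431$ and $|\eps_{\min}|>1.8$, which gives the value quoted after Theorem~\ref{thm:arms}.

For $\alpha=2$ and $x=\pi-k$, one has $\eps=x^2/2-\pi^2/6$ and $u=\pi\cosh(hx)/(h\sinh\pi h)$. Therefore
\begin{equation}
f=\frac{2\pi}{h\sinh\pi h}\,\frac{\cosh hx-\cosh hx_*}{x^2-x_*^2},\qquad x_*^2=2E_*+\frac{\pi^2}3<\frac{\pi^2}{3}.
\end{equation}
This is a power series in $x^2$ and $x_*^2$ with positive coefficients. We may thus replace $x_*^2$ by $\pi^2/3$ and bound the result by its chord in $x^2$. For $h=1$ this gives $f\le0.356+0.343\,x^2/\pi^2$, so $\av{f^2}<0.232$ and $Z>0.81$.

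\section{Drain population from the spectral measures}
\label{app:measures}

Let $\mu_S$ and $\mu_D$ be the spectral measures of $H$ in the states $\ket S$ and $\ket D$. Let $\mu_\Delta$ be that of $H_\infty(\Delta)$ in $\ket S$. By Theorem~\ref{thm:bic}, $\mu_\Delta$ has no atom in the band unless $\Delta=\Delta_*$, and $\mu_{\Delta_*}(\{E_*\})=Z$.

\begin{lemma}\label{lem:weak}
If $\Delta_A\to\Delta$ and all other detunings recede to infinite distance from site $0$, then $\mu_S\to\mu_\Delta$ weakly. The analogous statement holds for the drain.
\end{lemma}

\begin{proof}
Regard $H$ as an operator on $\mathbb C\oplus\ell^2(\mathbb Z)$ by labeling the ring sites $-L<j\le L$, labeling the drain $L+1$, and extending by zero. For $|j|\le L$, the amplitudes $J_j$ and $K_j$ are bounded by $C(1+|j|)^{-\alpha}$ and converge pointwise. This bound is square summable, so $H\psi\to H_\infty(\Delta)\psi$ for every finitely supported $\psi$. Such vectors form a core, because trigonometric polynomials are dense in $L^2((1+\eps^2)dk)$ and the remaining terms of $H_\infty$ are bounded. Convergence on a core implies strong resolvent convergence, and hence weak convergence of spectral measures (Ref.~\cite{rs}, Theorems VIII.25 and VIII.20).
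\end{proof}

\subsection{Proof of Theorem~\ref{thm:arms}}

We follow the argument behind Wiener's lemma. Let $\Pi_E$ be the eigenprojections of $H$. The numbers $c_E=\bra D\Pi_E\ket S$ are real and satisfy $c_E^2\le\mu_S(\{E\})\mu_D(\{E\})$. Thus
\[
2|c_Ec_{E'}|\le\mu_S(\{E\})\mu_D(\{E'\})+\mu_S(\{E'\})\mu_D(\{E\}),
\]
and for every $r>0$,
\begin{equation}
P_D^T=\sum_{E,E'}\frac{c_Ec_{E'}}{1+T^2(E-E')^2}\le\sup_E\mu_S([E-r,E+r])+\frac1{1+T^2r^2}.
\end{equation}
Let $N\to\infty$ and then $r\to0$. By Lemma~\ref{lem:weak}, the upper limit is at most the largest atom of $\mu_\Delta$. Every atom lies outside the band, hence at $|E|\ge|\eps_{\min}|$. Since $\int E^2d\mu_\Delta=\av{u^2}$, its weight is at most $\av{u^2}/\eps_{\min}^2$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:off}}

By Lemma~\ref{lem:weak}, $\mu_S\to\mu_{\Delta_*}$ and $\mu_D\to\mu_{\Delta_B}$. For $0<r_1<r_2$, cover the real line by the closed sets $C_1,C_2,C_3$ on which $|E-E_*|$ lies in $[0,r_1]$, $[r_1,r_2]$ and $[r_2,\infty)$. The Cauchy--Schwarz inequality gives, at every time,
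\begin{equation}
\sqrt{P_D(t)}\le\sum_{i=1}^3\sqrt{\mu_S(C_i)\mu_D(C_i)} .
\label{eq:CS}
\end{equation}
Let $N\to\infty$ and then $r_1\to0$. The first term vanishes because $\mu_{\Delta_B}$ has no atom at $E_*$. Hence
\begin{equation}
\limsup_{N\to\infty}\sup_t\sqrt{P_D(t)}\le\sqrt{\mu_{\Delta_*}(0<|E-E_*|\le r_2)}+\sqrt{(1-Z)\,\mu_{\Delta_B}(C_3)} .
\end{equation}
Letting $r_2\to0$ gives $\sqrt{1-Z}$. If we first let $\Delta_B\to\Delta_*$, then $\mu_{\Delta_B}\to\mu_{\Delta_*}$ weakly and $\limsup\mu_{\Delta_B}(C_3)\le1-Z$. Letting $r_2\to0$ afterwards gives $1-Z$.

For $\phi_S$ we use the construction of Appendix~\ref{app:dyn}, which shows that $\|(H-E_\on)\phi_S\|\to0$ for equal detunings and that $\langle L|\phi_S\rangle\to0$. Changing $\Delta_B$ thus preserves the first limit, and the spectral measure of $\phi_S$ tends to a point mass at $E_*$. Using this measure in place of $\mu_S$ in Eq.~\eqref{eq:CS}, all three terms vanish. \hfill$\square$

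\section{Spectral analysis of the finite ring}
\label{app:ring}

Transfer takes a time of order $N$, so the energies in the two symmetry sectors must be compared with accuracy $o(1/N)$. This is delicate for $\alpha\le1$, where the direct hopping $w$ alone is at least of order $1/N$. We show that the ring screens it.

\subsection{Dispersion and form factor}

Choose a smooth even function $\chi$, supported in $[-2/3,2/3]$, with $\sum_{m\in\mathbb Z}\chi(x+m)=1$. For real $k$ define
\begin{equation}
\eps_N(k)=\sum_{j\in\mathbb Z}\chi(j/N)J_je^{ijk},\qquad u_N(k)=\sum_{j\in\mathbb Z}\chi(j/N)K_je^{ijk}.
\end{equation}
On the grid $k_n=2\pi n/N$ these are the exact ring energies and lead form factors. Put $\kappa=(R/\rho)^{\alpha/2}$, which tends to one. We need three facts.

(i) \emph{$\eps_N\to\eps$ and $u_N\to u$, with all derivatives, uniformly on compact subsets of $(0,2\pi)$.} The coefficients converge pointwise, and their $m$th finite differences are $O((1+|j|)^{-\alpha-m})$ uniformly in $N$. Multiplying the $l$th derivative of either series by $(1-e^{ik})^{l+1}$ and summing by parts gives terms of order $(1+|j|)^{-\alpha-1}$. Dominated convergence applies.

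(ii) \emph{$\eps_N(k_n)$ is nonincreasing for $0\le n\le L$.} Equation~\eqref{eq:sub} holds for $\eps_N$ on the grid with $\Theta_\lambda$ replaced by $\sum_{j\in\mathbb Z_N}e^{-\lambda d_j^2+ijk_n}$. Since $d_j^2=2R^2[1-\cos(2\pi j/N)]$, this sum solves the discrete heat equation in $n\in\mathbb Z_N$, starting from a point mass at $n=0$. It is a limit of repeated three-point averages with weights $(\eta,1-2\eta,\eta)$, $\eta\le1/4$. Each average preserves evenness and monotonicity on $0\le n\le L$.

(iii) \emph{$u_N-\kappa\eps_N$ is bounded and Lipschitz, uniformly in $N$.} Indeed $K_j=\kappa(h^2R/\rho+d_j^2)^{-\alpha/2}$, so $K_j-\kappa J_j=O((1+|j|)^{-\alpha-2})$ on the support of $\chi(j/N)$.

\subsection{Comparison of the two sectors}

For $\sigma=\pm$, let $\Lambda_\sigma$ be the set of the $L$ grid momenta with $(-1)^n=\sigma$, and let $\av{\cdot}_\sigma$ be the average over $\Lambda_\sigma$. Let $I$ be a small closed interval centered at $E_*$. For $E\in I$ and large $N$, fact (i) gives a simple root $q_N$ of $\eps_N(q_N)=E$ near $q$. Define
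\begin{equation}
c_N=u_N(q_N),\qquad f_N=\frac{u_N-c_N}{\eps_N-E},\qquad a_\sigma=\av{f_N}_\sigma,\qquad F_\sigma=E-\sigma w+\av{u_Nf_N}_\sigma .
\end{equation}
The singularities of $f_N$ at $\pm q_N$ are removable. By (i) and (ii), the denominator has no other zero on the grid.

\begin{lemma}\label{lem:sectors}
Uniformly for $E\in I$, one has $a_\sigma\to a$, $\av{f_N^2}_\sigma\to\av{f^2}$ and $F_\sigma\to F$. The functions $F_\sigma$ are Lipschitz in $E$, uniformly in $N$. Moreover,
\begin{equation}
a_+-a_-=o(1/N),\qquad F_+-F_-=o(1/N).
\end{equation}
\end{lemma}

\begin{proof}
We have $\av{\eps_N}_\sigma=\sigma J_L$ and $\kappa^2J_L=w$. The direct hopping can therefore be absorbed exactly:
\begin{equation}
F_\sigma=E+\av{b_N}_\sigma,\qquad b_N=u_Nf_N-\kappa^2\eps_N .
\end{equation}
With $M=u_N-\kappa(\eps_N-E)$ and $Y=1/(\eps_N-E)$,
\begin{equation}
f_N=\kappa+(M-c_N)Y,\qquad b_N=-\kappa^2E+\kappa(2M-c_N)+M(M-c_N)Y .
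\label{eq:MY}
\end{equation}

Fix a small $k_0>0$. On the grid points with $|k|\le k_0$, the function $Y$ is positive, bounded and monotone in $|k|$ by (ii), and $M$ is bounded and Lipschitz by (iii). On $[k_0/2,2\pi-k_0/2]$, the functions $f_N$ and $b_N$ are smooth in $(k,E)$ with uniform bounds and converge, by (i). So $f_N$, $b_N$ and their $E$ derivatives are bounded on the whole grid. Convergence of Riemann sums, together with $\av\eps=0$, proves the first two claims.

For the last claim let $x_n$ be $f_N(k_n)$ or $b_N(k_n)$. Then
\begin{equation}
L\big(\av x_+-\av x_-\big)=\sum_{n\in\mathbb Z_N}(-1)^nx_n=\frac12\sum_{n\in\mathbb Z_N}(-1)^n(x_n-x_{n+1}).
\end{equation}
Outside $|k|\le k_0$, first differences are $O(1/N)$ and second differences are $O(1/N^2)$. Pairing consecutive terms shows that this region contributes $O(1/N)$.

The region $|k|\le k_0$ contributes at most the total variation of $x_n$ there. By Eq.~\eqref{eq:MY} and the monotonicity of $Y$, the upper limit of this variation is at most
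\begin{equation}
C\Big[k_0+\frac1{\eps(k_0)-E}-\frac1{\eps(0^+)-E}\Big],
\end{equation}
with $C$ independent of small $k_0$. Here we used $\eps_N(0)\to\eps(0)$ for $\alpha>1$. For $\alpha\le1$ the last term is zero and we used only $Y>0$. The bound tends to zero with $k_0$, so the alternating sum is $o(1)$.
\end{proof}

\section{Dynamics close to the bound state}
\label{app:dyn}

This Appendix proves Theorem~\ref{thm:on} and Corollary~\ref{cor:on}.

\subsection{Exact resolvent}

For $\Delta_A=\Delta_B=\Delta$, the Hamiltonian commutes with the rotation by $\pi$. The sector of parity $\sigma$ is spanned by $\ket\sigma=(\ket S+\sigma\ket D)/\sqrt2$ and the plane waves $\ket k$ with $k\in\Lambda_\sigma$. For a function $x$, write $\ket x=L^{-1/2}\sum_{k\in\Lambda_\sigma}x(k)\ket k$. In this sector,
\begin{equation}
H=\sigma w\ket\sigma\bra\sigma+\ket\sigma\bra{u_N}+\ket{u_N}\bra\sigma+H_R,\qquad H_R=\eps_N+\Delta\ket1\bra1 ,
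\end{equation}
where $1$ is the constant function. This is a real matrix, and in this subsection products are taken without complex conjugation.

For $E\in I$, the vector $\varphi_\sigma=\ket\sigma-\ket{f_N}$ satisfies
\begin{equation}
(H-E)\varphi_\sigma=-F_\sigma\ket\sigma+y_\sigma\ket1,\qquad y_\sigma=c_N-\Delta a_\sigma .
\label{eq:residual}
\end{equation}
Let $z=E+\omega$ with ${\rm Im}\,\omega>0$, and put $G_R=(z-H_R)^{-1}$ and $G_\sigma=\bra\sigma(z-H)^{-1}\ket\sigma$. By Eq.~\eqref{eq:residual}, the vector
\[
\Psi=\varphi_\sigma+G_R\ket{y_\sigma+\omega f_N}
\]
is mapped by $z-H$ to a multiple of $\ket\sigma$. Its $\sigma$ component is one, so this multiple is $1/G_\sigma$. Taking the product with $\varphi_\sigma$ and using Eq.~\eqref{eq:residual} again gives
\begin{equation}
\frac1{G_\sigma}=\omega\big(1+\av{f_N^2}_\sigma\big)+F_\sigma+y_\sigma a_\sigma-\bra{y_\sigma+\omega f_N}G_R\ket{y_\sigma+\omega f_N}.
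\label{eq:schur}
\end{equation}
The block inversion formula $(z-H)^{-1}=G_R+G_\sigma\Psi\Psi^{\mathsf T}$ gives
\begin{equation}
\bra{\varphi_\sigma}(z-H)^{-1}\ket{\varphi_\sigma}=\bra{f_N}G_R\ket{f_N}
+G_\sigma\Big[1+\av{f_N^2}_\sigma-\bra{f_N}G_R\ket{y_\sigma+\omega f_N}\Big]^2 .
\label{eq:schur2}
\end{equation}

\subsection{Choice of the detuning}

Let $p$ be the principal value of $\av{(E_*-\eps)^{-1}}$, and define real numbers $r>0$, $\beta$, $\tilde p$ and $y_0$ by
\begin{equation}
re^{i\beta}=1-\Delta_*p+\frac{i\Delta_*}\nu,\qquad \tilde p=\frac{\cos\beta-r}{r\Delta_*},\qquad y_0=r\sqrt{\frac{\gamma\nu}{2Z\tau}} .
\end{equation}
Only $y_0$ depends on $N$, and it is of order $N^{-1/2}$.

Since $F_+\to F$ uniformly and $F$ increases through zero at $E_*$, there are energies $\bar E\to E_*$ with $F_+(\bar E)=-a(E_*)\,y_0$. Since $dq_N/dE\to-1/\nu$ there, we can choose $E_\on=\bar E+O(1/N)$ such that
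\begin{equation}
Lq_N(E_\on)+2\beta\equiv\theta\pmod{2\pi}.
\label{eq:phase}
\end{equation}
From now on all quantities are evaluated at $E=E_\on$. We set
\begin{equation}
\Delta_\on=\frac{c_N-y_+}{a_+},\qquad\text{where}\qquad y_+=\frac{\tilde p\,y_0^2-F_+}{a_+}.
\end{equation}
This agrees with the definition of $y_+$ in Eq.~\eqref{eq:residual}. By Lemma~\ref{lem:sectors}, $F_+=-a(E_*)y_0+O(1/N)$, so $y_+=y_0[1+o(1)]$ and $\Delta_\on\to\Delta_*$. The same lemma gives $y_--y_+=o(1/N)$. Therefore, in both sectors,
\begin{equation}
y_\sigma=y_0[1+o(1)],\qquad F_\sigma+y_\sigma a_\sigma-\tilde p\,y_\sigma^2=o(1/N).
\label{eq:tuned}
\end{equation}

We take $\phi_S$ and $\phi_D$ to be the normalizations of $(\varphi_+\pm\varphi_-)/\sqrt2$. The unnormalized $\phi_S$ has amplitude $1$ on the source, $0$ on the drain, and $-N^{-1}\sum_nf_N(k_n)e^{ijk_n}$ on site $j$. These amplitudes converge to those of the bound state, and the squared norm converges to $1/Z$. So $\phi_S$ converges to the bound state in norm, and $\phi_D$ is its rotated image. The amplitude on site $L$ is $(a_--a_+)/2\to0$, and Eq.~\eqref{eq:residual} gives $\|(H-E_\on)\phi_S\|\to0$.

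\subsection{Limit of a large ring}

Put $\omega=\zeta/\tau$ with $\zeta$ fixed and ${\rm Im}\,\zeta>0$. We first evaluate $g_\sigma=\av{(z-\eps_N)^{-1}}_\sigma$. In a small fixed window centered at $q_N$,
\begin{equation}
|z-\eps_N(k)|\ge C^{-1}\big(|k-q_N|+1/N\big).
\label{eq:denominator}
\end{equation}
Hence the difference between $(z-\eps_N)^{-1}$ and $[\omega+|\eps_N'(q_N)|(k-q_N)]^{-1}$ is uniformly bounded in the window, and it converges for $k\ne q$. The window at $-q_N$ gives an equal contribution. Outside the two windows the summand is bounded and converges for $k\neq0$, by (i) and (ii). The Riemann sums of all these bounded parts together tend to $p$.

The subtracted terms are summed with the symmetric series $\sum_m(x+2\pi m)^{-1}=\frac12\cot(x/2)$. Using Eq.~\eqref{eq:phase}, we obtain
\begin{equation}
g_\sigma\to p+\frac1\nu\cot(\psi_\sigma+\beta),\qquad \psi_+=\frac{\zeta-\theta}2,\qquad\psi_-=\psi_++\frac\pi2 .
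\end{equation}
It follows that $1-\Delta_\on g_\sigma\to r\sin\psi_\sigma/\sin(\psi_\sigma+\beta)\neq0$, and that
\begin{equation}
\bra1G_R\ket1=\frac{g_\sigma}{1-\Delta_\on g_\sigma}\to\tilde p+\frac{\cot\psi_\sigma}{\nu r^2}.
\end{equation}

For uniformly bounded functions $x$ and $x'$, Eq.~\eqref{eq:denominator} and the rank-one resolvent formula give
\begin{equation}
\bra xG_R\ket{x'}=\Big\langle\frac{xx'}{z-\eps_N}\Big\rangle_\sigma+\frac{\Delta_\on}{1-\Delta_\on g_\sigma}\Big\langle\frac{x}{z-\eps_N}\Big\rangle_\sigma\Big\langle\frac{x'}{z-\eps_N}\Big\rangle_\sigma=O(\ln^2N).
\end{equation}
The terms of Eq.~\eqref{eq:schur} that contain both $G_R$ and $\omega$ are therefore $o(1/N)$. Inserting Eq.~\eqref{eq:tuned} in Eqs.~\eqref{eq:schur} and~\eqref{eq:schur2}, we find
\begin{equation}
\frac{G_\sigma}\tau\to Z\,\mathcal G_\sigma,\qquad
\frac Z\tau\bra{\varphi_\sigma}(z-H)^{-1}\ket{\varphi_\sigma}\to\mathcal G_\sigma,\qquad
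\mathcal G_\sigma(\zeta)=\frac1{\zeta-\frac\gamma2\cot\psi_\sigma}.
\label{eq:limit}
\end{equation}

\subsection{Time evolution}

The function $-\mathcal G_\sigma$ maps the upper half-plane to itself, and $\zeta\mathcal G_\sigma\to1$ as $\zeta\to i\infty$. So $\mathcal G_\sigma=\int(\zeta-x)^{-1}dm_\sigma(x)$ for a probability measure $m_\sigma$. Let $A_\sigma(s)=\int e^{-ixs}dm_\sigma$. Its Laplace transform at $\lambda=-i\zeta$ is $i\mathcal G_\sigma$. For large real $\lambda$ this expands as
\begin{equation}
i\mathcal G_\sigma=\frac1{\lambda+\gamma/2}+\sum_{n\ge1}\sigma^ne^{-n(\lambda+i\theta)}
\Big[\frac{(\lambda-\gamma/2)^n}{(\lambda+\gamma/2)^{n+1}}-\frac{(\lambda-\gamma/2)^{n-1}}{(\lambda+\gamma/2)^{n}}\Big].
\end{equation}
The first fraction in the bracket is the transform of $e^{-\gamma s/2}\mathcal L_n(\gamma s)$. Hence $(A_+-A_-)/2$ is the function $A$ of Eq.~\eqref{eq:A}.

Measure energies by $x=\tau(E-E_\on)$. Pointwise convergence of Stieltjes transforms implies vague convergence of measures. By Eq.~\eqref{eq:limit}, the spectral measure of $\sqrt Z\varphi_\sigma$ thus tends to $m_\sigma$. Its total mass tends to one, so the convergence is weak and the Fourier transforms converge locally uniformly. This proves Eq.~\eqref{eq:dressed}.

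In the same way, the spectral measure $\tilde\mu_\sigma$ of $\ket\sigma$ tends vaguely to $Zm_\sigma$. Choose $X_N\to\infty$ so slowly that its restriction to $|x|\le X_N$ tends weakly to $Zm_\sigma$ for both $\sigma$. Then
\begin{equation}
\bra De^{-i(H-E_\on)s\tau}\ket S=ZA(s)+Q_N(s)+o(1),\qquad
Q_N(s)=\frac12\int_{|x|>X_N}e^{-ixs}\,d(\tilde\mu_+-\tilde\mu_-).
\end{equation}
The bound $|Q_N|\le1-Z+o(1)$ proves Eq.~\eqref{eq:bare}. The average of $Q_N$ over $[s,s+X_N^{-1/2}]$ is at most $2X_N^{-1/2}$ in modulus. Since $A$ is continuous, the average of the full amplitude over this interval tends to $ZA(s)$. At some point of the interval its modulus is at least that of its average, which proves Eq.~\eqref{eq:peak}. \hfill$\square$

\subsection{Resonant transfer}

Let $\theta=0$. The measure $m_-$ has an atom at $0$ of weight $w_-=1/(1+\gamma/4)\ge1-\gamma/4$. The measure $m_+$ has atoms at $\pm x_1$, where $x_1\in(0,\pi)$ solves $x_1\tan(x_1/2)=\gamma/2$. Since $x_1^2\le\gamma$, their total weight is
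\begin{equation}
w_+=\frac2{1+\gamma/4+x_1^2/\gamma}\ge1-\frac\gamma8 .
\end{equation}
At $s=\pi/x_1$ we have ${\rm Re}\,A_+\le1-2w_+$ and ${\rm Re}\,A_-\ge2w_--1$. Therefore
\begin{equation}
|A(s)|\ge w_++w_--1\ge1-\frac{3\gamma}8 ,
\end{equation}
and $|A(s)|^2\ge1-\delta$ for $\gamma=4\delta/3$. The partial fraction expansion of the tangent gives $\tan(x/2)\le(x/2)/(1-x^2/\pi^2)$ on $(0,\pi)$. Hence $s^2\le1+\pi^2/\gamma$, and Corollary~\ref{cor:on} follows from Theorem~\ref{thm:on}. \hfill$\square$

\section{Minimum transfer time}
\label{app:speed}

Let $\alpha\ge2$. We use the standard velocity bound for the Cartesian coordinate $X$ along the source-drain axis. It equals $\rho$ on the source, $-\rho$ on the drain, and $R\cos(2\pi j/N)$ on site $j$. Its mean starts at $\rho$ and is at most $\rho-2\rho P_D(t)$ at time $t$. Hence
\begin{equation}
2\rho\,P_D(t)\le t\,\|[H,X]\| .
\end{equation}
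The detunings commute with $X$, and the entry of $[H,X]$ between two atoms at distance $d$ is at most $d^{1-\alpha}$ in modulus. The rows belonging to the leads are thus uniformly square summable.

For $\alpha>2$ the ring block has uniformly bounded row sums. For $\alpha=2$, the operator $X$ couples neighboring momenta with amplitude $R/2$, and
\[
\eps_N(k_n)=\sin^2(\pi/N)\Big[\frac{N^2-1}3-2n(N-n)\Big],\qquad 0\le n\le N.
\]
The ring block then has norm at most $R\max_n|\eps_N(k_{n+1})-\eps_N(k_n)|\le\pi$. In both cases $\|[H,X]\|$ is bounded uniformly in $N$. Therefore $t\ge C^{-1}NP_D(t)$ for all detunings, with $C$ depending only on $\alpha$ and $K$.

\begin{thebibliography}{99}
\bibitem{gefen} Y. Gefen, Y. Imry, and M. Ya. Azbel, Phys. Rev. Lett. \textbf{52}, 129 (1984).
\bibitem{haug} T. Haug, H. Heimonen, R. Dumke, L.-C. Kwek, and L. Amico, Phys. Rev. A \textbf{100}, 041601(R) (2019).
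\bibitem{amico} L. Amico \emph{et al.}, Rev. Mod. Phys. \textbf{94}, 041001 (2022).
\bibitem{browaeys} A. Browaeys and T. Lahaye, Nat. Phys. \textbf{16}, 132 (2020).
\bibitem{monroe} C. Monroe \emph{et al.}, Rev. Mod. Phys. \textbf{93}, 025001 (2021).
\bibitem{source} F. Perciavalle, O. Morsch, D. Rossini, and L. Amico, \emph{Coherent excitation transport through ring-shaped networks}, arXiv:2310.17967.
\bibitem{wojcik} A. W\'ojcik \emph{et al.}, Phys. Rev. A \textbf{72}, 034303 (2005).
\bibitem{yao} N. Y. Yao \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 040505 (2011).
\bibitem{jin} X. Jin, F. Yang, W. Li, and X. Q. Shao, \emph{A programmable Rydberg quantum bus for nonlocal connectivity}, arXiv:2609.18447.
\bibitem{lorenzo} S. Lorenzo, T. J. G. Apollaro, A. Sindona, and F. Plastina, Phys. Rev. A \textbf{87}, 042313 (2013).
\bibitem{chen} X. Chen, R. Mereau, and D. L. Feder, \emph{Asymptotically perfect efficient quantum state transfer across uniform chains with two impurities}, arXiv:1511.00038.
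\bibitem{lippner} G. Lippner and Y. Shi, \emph{Fast state transfer via loop weights}, arXiv:2601.20237.
\bibitem{marshall} E. E. Marshall, C. C. Nelmes, T. J. G. Apollaro, T. P. Spiller, and I. D'Amico, \emph{Distinct modes of quantum information transfer in power-law long-range spin networks}, arXiv:2608.19057.
\bibitem{fw} H. Friedrich and D. Wintgen, Phys. Rev. A \textbf{32}, 3231 (1985).
\bibitem{longhi} S. Longhi, \emph{Bound states in the continuum in a single-level Fano-Anderson model}, arXiv:quant-ph/0612152.
\bibitem{chang} Y. Chang, \emph{Coherent control of an embedded bound state without a spectral gap}, arXiv:2606.17685.
\bibitem{zhang} X. Z. Zhang, X. F. Zhang, and M. W. Liu, \emph{Chiral Floquet selection of an algebraic Rydberg bound state in the continuum}, arXiv:2610.24956.
\bibitem{milonni} P. W. Milonni and P. L. Knight, Phys. Rev. A \textbf{10}, 1096 (1974).
\bibitem{dung} H. T. Dung and K. Ujihara, Phys. Rev. A \textbf{59}, 2524 (1999).
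\bibitem{jiang} H. Jiang, C. Barahona-Pascual, and J. J. Garc\'ia-Ripoll, \emph{Photon-echo synchronization and quantum state transfer in short quantum links}, arXiv:2603.19064.
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, New York, 1980).
\end{thebibliography}

\end{document}
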